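\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{defi}{Definition}[section]
\newtheorem{satz}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\opf}{\mathcal{F}_{00}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sbmo}{\mathrm{SBMO^d}}
\newcommand{\bmoso}{\mathrm{BMO^d_{so}}}
\newcommand{\bmon}{\mathrm{BMO^d_{norm}}}
\newcommand{\bmop}{\mathrm{BMO_{para}}}
\newcommand{\bmol}{\mathrm{BMO_{mult}}}

\begin{document}

\title[Sharp John--Nirenberg constants]{Sharp constants in operator-valued\\ John--Nirenberg inequalities}
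\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{operator BMO, Carleson measures, sweep, triangular truncation}
\subjclass[2020]{Primary 42B35, 46L53; Secondary 42B30, 47B35}

\begin{abstract}
We show that the critical exponent in the John--Nirenberg inequality for the square root of the sweep of a matrix-valued BMO function is $\pi$, and that the same holds for the square function of a noncommutative BMO martingale. We also show that the largest norm of a dyadic paraproduct whose $n\times n$ symbol has strong BMO norm $1$ is $\frac1\pi\log n+O(1)$. From these results we obtain the exact leading constants in three of the four dimensional estimates of Blasco and Pott for the sweep, and the fourth constant up to a factor $4/3$.
\end{abstract}
\maketitle

\section{Introduction}

The dyadic BMO norm of a scalar function controls its paraproduct, by the Carleson embedding theorem, and its square function, by the John--Nirenberg inequality. For functions with values in the $n\times n$ matrices, both principles involve constants which grow with $n$. The order of growth was found in \cite{katz}, \cite{ntv}, \cite{nptv} for the embedding theorem, and in \cite{mei} for bounded symbols. For the sweep it was found by Blasco and Pott \cite{BP1}, \cite{BP2}, who thereby answered a question from \cite{gptv}. John--Nirenberg inequalities in which a normalised trace takes the place of the operator norm are free of the dimension; see \cite{JM}, \cite{HM}, \cite{HMW}.

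The constants in these estimates are either unspecified or not optimal. Our aim is to find the optimal ones.

We keep to the notation of \cite{BP1}. Thus $\DD$ is the family of dyadic arcs of $\T$, $(h_I)$ is the Haar system, $B_I$ and $m_IB$ are the Haar coefficients and the means of $B$, and $P_IB=(B-m_IB)\chi_I$. All symbols $B$ belong to the space $\opf$ of $n\times n$ matrix functions with finite Haar expansion. The paraproduct, the Haar multiplier and the sweep of $B$ are
$$\pi_Bf=\sum_{I\in\DD}B_I(m_If)h_I,\qquad \Lambda_B=\pi_B+\pi_{B^*}^*,\qquad S_B=\sum_{I\in\DD}B_I^*B_I\frac{\chi_I}{|I|}.$$
The two operators act on the whole of $L^2(\T,\C^n)$, and
\begin{equation}\label{lambda}
\Lambda_Bf=(B-m_\T B)m_\T f+\sum_{I\in\DD}(P_IB)f_Ih_I .
\end{equation}

\begin{defi}
We write $\|B\|_{\bmop}=\|\pi_B\|$, $\|B\|_{\bmol}=\|\Lambda_B\|$,
$$\|B\|_{\sbmo}^2=\sup_I\frac1{|I|}\Big\|\sum_{J\subseteq I}B_J^*B_J\Big\|,\qquad \|B\|_{\bmon}^2=\sup_I\frac1{|I|}\int_I\|P_IB\|^2,$$
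and $\|B\|_{\bmoso}=\|B\|_{\sbmo}+\|B^*\|_{\sbmo}$. For two of these norms, $\gamma_n(X,Y)$ is the least $\gamma$ such that $\|S_B\|_X\le\gamma\|B\|_Y^2$ for all $B\in\opf$.
\end{defi}

The $\sbmo$ norm is dominated, with constant $1$, by each of the other four and by $\|B\|_\infty$. Let $E_k$ be the conditional expectation onto the arcs of length $2^{-k}$, and put $a_l=\sum_{|I|=2^{-l}}B_I^*B_I\chi_I/|I|$. Then
\begin{equation}\label{carl}
S_B=\sum_{l\ge0}a_l,\qquad \|B\|_{\sbmo}^2=\sup_k\Big\|E_k\sum_{l\ge k}a_l\Big\|_\infty .
\end{equation}
Throughout, $C$ and the constants implied by $O(\cdot)$ are absolute, and
$$L_n=\frac1\pi\log n.$$

By \cite[Theorems 3.6 and 3.7]{BP1} and \cite{BP2}, $\gamma_n(X,X)$ is comparable to $\log(n+1)$ for $X=\bmoso,\bmop$, and to $\log^2(n+1)$ for $X=\bmol,\bmon$.

Section 2 deals with paraproducts. In Theorem \ref{thm:para} we prove
$$\|\pi_B\|\le(L_n+11)\|B\|_{\sbmo},\qquad \|\pi_B\|\le\Big(\frac{\sqrt3}2L_n+C\Big)\|B\|_{\bmol}.$$
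Both estimates are optimal up to the additive constants. The number $L_n$ is familiar as the asymptotic norm of triangular truncation of $n\times n$ matrices \cite{ACN}.

The main result, Theorem \ref{thm:JN}, is in Section 3. For $\|B\|_{\sbmo}\le1$ it gives
\begin{equation}\label{JNintro}
\frac1{|I|}\int_I\frac1n\tr\exp\big(c\,S_{P_IB}^{1/2}\big)\le C(c)\qquad\text{for every }c<\pi,
\end{equation}
with $C(c)$ independent of $n$. No such bound holds at $c=\pi$, even for $\|B\|_\infty\le1$. The theorem is proved for arbitrary filtrations of a tracial von Neumann algebra. The closest earlier result known to us is that of Hong, Ma and Wang \cite{HMW}, who obtained the exponent $1/e$ in this generality by means of Cuculescu projections.

In Section 4 we give the examples and deduce (Theorem \ref{thm:sweep}) that, as $n\to\infty$,
\begin{gather*}
\gamma_n(\bmoso,\bmoso)\sim\frac2\pi\log n,\qquad \gamma_n(\bmop,\bmop)\sim\frac1{2\pi}\log n,\\
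\gamma_n(\bmol,\bmol)\sim\frac3{4\pi^2}\log^2n,\qquad \gamma_n(\bmon,\sbmo)\sim\frac1{\pi^2}\log^2n.
\end{gather*}

Two questions are not settled here. For $\gamma_n(\bmon,\bmon)$ we only show that the leading coefficient lies between $3/(4\pi^2)$ and $1/\pi^2$. Nor do we determine the true growth of $C(c)$ as $c\to\pi$.

\section{Paraproducts and triangular truncation}

A dyadic stopping time $\nu$ corresponds to a disjoint family of arcs, its \emph{stopping arcs}: $\nu=k$ on such an arc of length $2^{-k}$, and $\nu=\infty$ outside their union. The projection $E_\nu$ averages over the stopping arcs and changes nothing elsewhere. We have $\pi_{E_\nu B}=E_\nu\pi_B=E_\nu\pi_BE_\nu$, and for $\nu\le\nu'$
\begin{equation}\label{piece}
\|(E_{\nu'}-E_\nu)\pi_Bf\|^2=\int_\T\sum_{\nu\le l<\nu'}\langle a_lE_lf,E_lf\rangle .
\end{equation}

Let $\|B\|_{\sbmo}\le1$. In the spirit of \cite{katz}, we stop according to the trace. Let $\nu_0=0$, and let $\nu_j$ be the least $k>\nu_{j-1}$ with $\sum_{\nu_{j-1}\le l<k}\tr a_l\ge1$, or $\infty$ if there is none. Put $Q_0=E_0$, $Q_j=E_{\nu_j}-E_{\nu_{j-1}}$ for $j\ge1$, and $Q_j=0$ for $j<0$. Finitely many of these orthogonal projections are nonzero, they add up to the identity, and $Q_i\pi_BQ_j=0$ for $i<j$.

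\begin{lemm}\label{stop}
For $j,m\ge0$,
$$\|Q_j\pi_B\|^2\le8,\qquad \|(1-E_{\nu_{j+m}})\pi_BE_{\nu_j}\|^2\le2^{-\lfloor m/2n\rfloor}.$$
\end{lemm}
\begin{proof}
Clearly $Q_0\pi_B=0$. Since $\|a_l\|\le1$, we have $\sum_{\nu_{j-1}\le l<\nu_j}\|a_l\|\le2$ for $j\ge1$. The first estimate follows from (\ref{piece}) and Doob's inequality.

The mean of $\sum_{l\ge\nu_j}\tr a_l$ over a stopping arc of $\nu_j$ is at most $n$, and this sum is at least $2n$ where $\nu_{j+2n}<\infty$. By Chebyshev's inequality and iteration, the set $\{\nu_{j+m}<\infty\}$ fills at most a fraction $2^{-\lfloor m/2n\rfloor}$ of each stopping arc of $\nu_j$. If $f=E_{\nu_j}f$, then (\ref{piece}) and (\ref{carl}), applied on the stopping arcs of $\nu_{j+m}$, give
$$\|(1-E_{\nu_{j+m}})\pi_Bf\|^2\le\int_{\{\nu_{j+m}<\infty\}}\|f\|^2\le2^{-\lfloor m/2n\rfloor}\|f\|_2^2.\qedhere$$
\end{proof}

Fix unit vectors $f,g\in L^2(\T,\C^n)$, and set $\rho=1-1/n$ and
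$$c_d=\sum_j\langle\Lambda_BQ_jf,Q_{j+d}g\rangle\qquad(d\in\Z).$$
For $d\ge1$ we may replace $\Lambda_B$ by $\pi_B$ here, because $\pi_{B^*}^*$ is upper triangular. The next proof uses Landau's device \cite{landau} of factoring a kernel through $(1-z)^{-1/2}$.

\begin{lemm}\label{hankel}
Let $\Gamma=\sum_{d\ge1}\rho^{d-1}c_d$. Then $|\langle\pi_Bf,g\rangle-\Gamma|\le10$ and $|\Gamma|\le L_n+1$.
\end{lemm}
\begin{proof}
For a power series $\phi$, write $c[\phi]=\sum_{d\ge0}\hat\phi(d)c_{d+1}$; the sum is finite. If $\phi,\psi\in H^2$, then $c[z^m\phi\psi]=\sum_{k\ge0}\langle\pi_BF_k,G_k\rangle$, where
$$F_k=\sum_{v\ge0}\hat\psi(v)Q_{k-v}f,\qquad G_k=\sum_{u\ge0}\overline{\hat\phi(u)}\,Q_{k+m+1+u}g.$$
Here $E_{\nu_k}F_k=F_k$ and $E_{\nu_{k+m}}G_k=0$. Also $\sum_k\|F_k\|^2\le\|\psi\|_{H^2}^2$ and $\sum_k\|G_k\|^2\le\|\phi\|_{H^2}^2$. So Lemma \ref{stop} gives
\begin{equation}\label{hk}
|c[z^m\phi\psi]|\le2^{-\lfloor m/2n\rfloor/2}\|\phi\|_{H^2}\|\psi\|_{H^2}.
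\end{equation}
As $\binom{2u}u4^{-u}\le(\pi u)^{-1/2}$ for $u\ge1$,
\begin{equation}\label{landau}
\|(1-\rho z)^{-1/2}\|_{H^2}^2\le1+\frac1\pi\log\frac1{1-\rho^2}\le L_n+1.
\end{equation}
This bounds $\Gamma=c[(1-\rho z)^{-1}]$. Next,
$$\frac1{1-z}-\frac1{1-\rho z}=\frac1n\sum_{i\ge0}z^{in+1}\,(1+z+\dots+z^{n-1})\,\frac1{1-\rho z},$$
and the last two factors have $H^2$ norm at most $\sqrt n$. Hence (\ref{hk}) gives
$$\Big|\sum_{d\ge1}c_d-\Gamma\Big|\le\sum_{i\ge0}2^{-\lfloor i/2\rfloor/2}<7.$$
The diagonal blocks of $\pi_B$ contribute at most $\sqrt8<3$ to $\langle\pi_Bf,g\rangle$.
\end{proof}

The smaller constant for $\bmol$ comes from the following localisation property.

\begin{lemm}\label{local}
If $F_I=0$ for every stopping arc $I$ of $\nu$, then
$$\|(\Lambda_B-E_\nu\Lambda_BE_\nu)F\|\le\|\Lambda_B\|\|F\|.$$
\end{lemm}
\begin{proof}
Let $r=\sum|I|^{1/2}h_I$, summed over the stopping arcs. We have $\Lambda_B-E_\nu\Lambda_BE_\nu=\Lambda_{B-E_\nu B}$. By (\ref{lambda}), $\Lambda_{B-E_\nu B}F$ vanishes outside the stopping arcs, and on a stopping arc $I$ it equals
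$$(P_IB)m_IF+\sum_{J\subsetneq I}(P_JB)F_Jh_J.$$
On the other hand, $rF\chi_I=|I|^{1/2}(m_IF)h_I+\sum_{J\subsetneq I}F_J\,rh_J$, and $r=\pm1$ is constant on each $J\subsetneq I$. Thus $\Lambda_B(rF)=r\Lambda_{B-E_\nu B}F$.
\end{proof}

\begin{satz}\label{thm:para}
For all $B\in\opf$,

(i) $\|\pi_B\|\le(L_n+11)\|B\|_{\sbmo}$,

(ii) $\|\pi_B\|\le(\frac{\sqrt3}2L_n+C)\|B\|_{\bmol}$.
\end{satz}
\begin{proof}
Part (i) is Lemma \ref{hankel}. For (ii), let $n\ge2$ and $\|\Lambda_B\|\le1$. Then $\|B\|_{\sbmo}\le1$, and it suffices to estimate $\Gamma$. We write $z=e^{i\theta}$, and $\int$ for the mean over $|\theta|\le\pi$. The function
$$w=\sum_dc_dz^d=\Big\langle\Lambda_B\sum_jz^{-j}Q_jf,\sum_jz^{-j}Q_jg\Big\rangle$$
satisfies $|w|\le1$.

Let $y\in\ell^2(\Z)$ with $y_0=0$, and put $Y_\pm=\sum_{\pm u>0}y_uz^u$. We claim that
\begin{equation}\label{twosided}
\Big|\int w\,\big(|Y_++Y_-|^2-|Y_-|^2\big)\Big|\le\|y\|^2.
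\end{equation}
Take $F_k=\sum_vy_vQ_{k+v}f$, $G_k=\sum_uy_uQ_{k+u}g$ and $\Pi_k=\sum_{j<k}Q_j$. The integral equals $\sum_{k\in\Z}\langle(\Lambda_B-\Pi_k\Lambda_B\Pi_k)F_k,G_k\rangle$. For $k\le0$ we have $\Pi_k=0$. For $k\ge1$, Lemma \ref{local} applies with $\nu=\nu_{k-1}$, since $Q_kF_k=0$. So the $k$-th term is at most $\|F_k\|\|G_k\|$ in modulus, and (\ref{twosided}) follows by Cauchy--Schwarz.

Write $1-\rho z=Re^{i\alpha}$ with $R>0$ and $|\alpha|<\pi/2$. For real $\xi,\beta$, choose
$$Y_+=z(1-\rho z)^{-1/2+i\xi},\qquad Y_-=i\beta\bar z(1-\rho\bar z)^{-1/2+i\xi}.$$
Then
$$|Y_++Y_-|^2-|Y_-|^2=R^{-1}\big(e^{-2\xi\alpha}+2\beta\sin(2\theta-\alpha)\big).$$
Since $\alpha$ is odd and $R$ is even in $\theta$, (\ref{landau}) gives $\|y\|^2\le(1+\beta^2)\cosh(\pi\xi)(L_n+1)$. Subtracting the integrals in (\ref{twosided}) for $(\xi,\beta)$ and $(-\xi,-\beta)$, we obtain
\begin{equation}\label{odd}
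\Big|\int w\,\frac{2\beta\sin(2\theta-\alpha)-\sinh(2\xi\alpha)}R\Big|\le(1+\beta^2)\cosh(\pi\xi)(L_n+1).
\end{equation}

Now $R$ is comparable to $|\theta|+1/n$, the angles $\alpha$ and $\theta$ have opposite signs, and $\cos\alpha\le(1/n+\theta^2)/R$. Therefore
$$\int R^{-1}\big(|\theta|+|\alpha+\tfrac\pi2\sgn\theta|\big)\le C.$$
Take $\sinh(\pi\xi)=\beta=1/\sqrt2$. Up to an error bounded in $L^1$, the kernel in (\ref{odd}) is then $\frac3{\sqrt2}R^{-1}\sgn\theta$, while the right side is $(\frac32)^{3/2}(L_n+1)$. Hence
$$\Big|\int wR^{-1}\sgn\theta\Big|\le\frac{\sqrt3}2L_n+C.$$
Finally, $\Gamma=\int wR^{-1}e^{i(\alpha-\theta)}=-i\int wR^{-1}\sgn\theta+O(1)$.
\end{proof}

\section{Exponential integrability of sweeps}

In this section $\MM$ is a von Neumann algebra with a faithful normal tracial state $\tau$. We are given von Neumann subalgebras $\MM_0\subseteq\dots\subseteq\MM_{K-1}$, with trace-preserving conditional expectations $\mathcal E_l$, and positive elements $a_l\in\MM_l$ such that
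\begin{equation}\label{nccarl}
\mathcal E_k\sum_{l\ge k}a_l\le1\qquad(0\le k<K).
\end{equation}
Put $A=\sum_la_l$.

We work in $\MM\,\bar\otimes\,\mathcal L(L^2[0,K])$ with its natural semifinite trace. For an operator with a bounded, piecewise continuous kernel $X(s,t)\in\MM$, we have $\|X\|_2^2=\iint\tau(|X(s,t)|^2)\,ds\,dt$. Let $\TT X$ be the operator with kernel $X(s,t)\chi_{\{t<s\}}$. If $X=X^*$, then $\re\TT X=X/2$. If $X=\TT X$, then $\|\re X\|_2=\|X\|_2/\sqrt2$.

Let $\mu(X)=(\mu_t(X))_{t>0}$ be the generalised singular values of $X$. For decreasing functions, $\phi\prec\psi$ means that $\int_0^s\phi\le\int_0^s\psi$ for all $s\le1$. This relation is preserved by increasing convex functions, and by multiplication with a nonnegative decreasing function. We use the following facts from \cite[Lemma 2.5, Theorems 4.2 and 4.4]{FK}:
\begin{gather*}
\mu_{s+t}(X+Y)\le\mu_s(X)+\mu_t(Y),\qquad \mu_{s+t}(XY)\le\mu_s(X)\mu_t(Y),\\
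\mu(X+Y)\prec\mu(X)+\mu(Y),\qquad \mu(XY)^q\prec\mu(X)^q\mu(Y)^q\quad(q>0).
\end{gather*}
In particular, the norms
$$\|X\|_{(q)}=\Big(\int_0^1\mu_t(X)^q\,dt\Big)^{1/q},\qquad q\ge1,$$
satisfy H\"older's inequality. They increase with $q$, $\|1\|_{(q)}=1$, and $\|X\|_{(2)}\le\|X\|_2$.

Let $b(s)=a_{\lfloor s\rfloor}^{1/2}$, and let $V$ have kernel $K^{-1/2}b(s)$. Then $V^*V$ is the tensor product of $A$ with a rank one projection, so $\mu(V)=\mu(A^{1/2})$. Fix $0<\theta<\pi/2$ and an integer $k\ge1$. Put $\theta_j=2^{j-k}\theta$ for $0\le j\le k$, and define recursively
\begin{equation}\label{tower}
Z_0=\theta_0V,\qquad X_j=\theta_j\TT(VZ_j^*),\qquad \Phi_j=1+X_j,\qquad Z_{j+1}=2\Phi_jZ_j .
\end{equation}
One may think of $\Phi_j$ and $Z_j$ as adapted substitutes for $\cosh(\theta_jA^{1/2})$ and $\sinh(\theta_jA^{1/2})$, with (\ref{tower}) playing the part of the duplication formulae. Write $g_j=\mu(\re\Phi_j)$ and $p_j=\mu(\Phi_j)$, and let $T_m$ be the Chebyshev polynomials.

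\begin{lemm}\label{dup}
The following hold.

(i) $\|X_j\|_2\le\theta_j\|Z_j\|_{(2)}$.

(ii) $\re\Phi_0=1+\frac12\theta_0^2VV^*$ and $\re\Phi_{j+1}=2\Phi_j\Phi_j^*-1$.

(iii) $g_j,p_j\ge1$, \ $\mu(Z_j)^2\prec g_j^2-1$, \ and \ $T_{2^j}(g_0)\prec g_j$.
\end{lemm}
\begin{proof}
(i) The kernel of $Z_j$ is $K^{-1/2}\zeta_j(s)$, where $\zeta_0=\theta_0b$ and
$$\zeta_{j+1}(s)=2\zeta_j(s)+2\theta_jb(s)\int_0^s\zeta_j(t)^*\zeta_j(t)\,dt.$$
By induction, $\zeta_j(s)\in\MM_{\lfloor s\rfloor}$. The kernel of $VZ_j^*$ is $b(s)\zeta_j(t)^*$, and (\ref{nccarl}) gives $\mathcal E_{\lfloor t\rfloor}\int_t^Kb(s)^2ds\le1$. Thus
$$\|\TT(VZ_j^*)\|_2^2=\int_0^K\tau\Big(\zeta_j(t)^*\zeta_j(t)\int_t^Kb(s)^2ds\Big)dt\le\|Z_j\|_2^2.$$
The right support of $Z_j$ has trace at most $1$, so $\|Z_j\|_2=\|Z_j\|_{(2)}$.

(ii) The first identity is immediate. Since $\Phi_j^*$ is upper triangular, $\TT(Y\Phi_j^*)=\TT((\TT Y)\Phi_j^*)$ for every kernel operator $Y$. Hence
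$$X_{j+1}=4\theta_j\TT(VZ_j^*\Phi_j^*)=4\TT(X_j\Phi_j^*)=4X_j+4\TT(X_jX_j^*).$$
Taking real parts, $\re X_{j+1}=4\re X_j+2X_jX_j^*=2\Phi_j\Phi_j^*-2$.

(iii) We have $1=\mu_{t+s}(1)\le\mu_t(\Phi_j)+\mu_s(X_j)$, and $\mu_s(X_j)\to0$ as $s\to\infty$. So $p_j\ge1$, and in the same way $g_j\ge1$. The spectrum of $2\Phi_j\Phi_j^*-1$ lies in $[-1,\infty)$, so (ii) gives $g_{j+1}=2p_j^2-1=T_2(p_j)$. Moreover $g_j\prec p_j$. Induction now yields $T_{2^j}(g_0)\prec g_j$.

Next, $g_0=1+\frac12\mu(Z_0)^2$, so $\mu(Z_0)^2\le g_0^2-1$. Inductively,
$$\mu(Z_{j+1})^2\prec4p_j^2\,\mu(Z_j)^2\prec4p_j^2(g_j^2-1)\prec4p_j^2(p_j^2-1)=g_{j+1}^2-1.\qedhere$$
\end{proof}

For $q\ge1$ the lemma implies
\begin{gather}
2\|\Phi_j\|_{(2q)}^2\le1+\|\re\Phi_{j+1}\|_{(q)}\le2\|\re\Phi_{j+1}\|_{(q)},\label{up}\\
\|Z_j\|_{(2q)}\le\|\re\Phi_j\|_{(2q)},\label{zg}\\
\|\re\Phi_j\|_{(2)}\le1+\|X_j\|_2/\sqrt2\le1+\theta_j\|Z_j\|_{(2)}/\sqrt2.\label{top}
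\end{gather}
These inequalities alone control $\|\re\Phi_k\|_{(2)}$ for $\theta<\sqrt2$. To reach $\pi/2$ we need a gain in passing from $\Phi_j$ to its real part.

The gain comes from Cotlar's squaring argument \cite{cotlar}, in the form used for Volterra operators by Gohberg and Krein \cite{GK}. Arguments which double the exponent are also standard for noncommutative martingales \cite{PX}, \cite{JX}. The sharp Schatten norms of triangular truncation for all exponents have recently been given by Long \cite{long}; we do not need them.

\begin{lemm}\label{cot}
Let $j<k$ and $m=2^{k-j}$. Then
$$\|\re\Phi_j\|_{(2m)}\le\cos\Big(\frac\pi{4m}\Big)\big(\|\Phi_j\|_{(2m)}+7\big).$$
\end{lemm}
\begin{proof}
By Lemma \ref{dup}(i), (\ref{zg}) and (\ref{top}), $\|X_j\|_2\le\theta_j(1+\|X_j\|_2/\sqrt2)$. Since $\theta_j<\pi/(2m)\le\pi/4$, this gives $\|X_j\|_2\le4/m$. In particular $\|X_{k-1}\|_2\le2$, and repeated use of (\ref{up}) shows that
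$$\|\Phi_j\|_{(m)}^m\le\|\Phi_{k-1}\|_{(2)}^2\le9.$$

Write $\Phi=\Phi_j$ and $v=\|\Phi\|_{(2m)}+7$. Then $Y=\Phi^m-1$ satisfies $Y=\TT Y$, and $Y=X_jW$ with $W=1+\Phi+\dots+\Phi^{m-1}$. By H\"older's inequality, $\mu_1(W)\le\|W\|_{(1)}\le9m$. Therefore $\mu_{1+t}(Y)\le9m\,\mu_t(X_j)$, and
$$\|Y\|_2\le\|Y\|_{(2)}+9m\|X_j\|_2\le\|\Phi\|_{(2m)}^m+37.$$
As $m\ge2$, it follows that $\|\re\Phi^m\|_{(2)}\le1+\|Y\|_2/\sqrt2\le v^m/\sqrt2$. This is the case $l=m$ of
\begin{equation}\label{half}
\|\re\Phi^l\|_{(2m/l)}\le v^l\cos\frac{\pi l}{4m},\qquad l=m,\ m/2,\ \dots,\ 1.
\end{equation}
For any operator $U$ we have $(\re U)^2=\frac12\re(U^2)+\frac14(UU^*+U^*U)$. Taking $U=\Phi^l$ and assuming (\ref{half}) for $2l$, we get
$$\|\re\Phi^l\|_{(2m/l)}^2\le\frac12v^{2l}\cos\frac{\pi l}{2m}+\frac12v^{2l}=v^{2l}\cos^2\frac{\pi l}{4m}.$$
So (\ref{half}) holds down to $l=1$.
\end{proof}

We can now prove the main theorem.

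\begin{satz}\label{thm:JN}
Assume (\ref{nccarl}). Let $0<c<\pi$ and $\delta=\pi-c$. Then
$$\tau\big(\exp(cA^{1/2})\big)\le(64/\delta)^{6/\sqrt\delta}.$$
\end{satz}
\begin{proof}
Take $\theta=c/2$. Let $M$ be the least of $1,2,4,\dots$ with $M^2\ge1/\delta$. Then $M\le2/\sqrt\delta$ and $4M\sin\frac\pi{4M}\ge\pi-\delta/3$, so that
$$\eta:=1-\frac c{4M\sin(\pi/4M)}\ge\frac\delta5.$$
Let $2^k\ge M$. For $m=2^{k-j}\le M$, put
$$u_m=\|\re\Phi_j\|_{(2m)},\qquad v_m=\|\Phi_j\|_{(2m)},\qquad z_m=\|Z_j\|_{(2m)}.$$
Define $\kappa_M=1$ and $\kappa_m=\kappa_{2m}\cos\frac\pi{8m}$, and let $C_m=15(M/m-1)$. We claim that
\begin{equation}\label{claim}
z_m\le\kappa_mu_m+C_mu_m^{1-m/M}.
\end{equation}
For $m=M$ this is (\ref{zg}). Suppose that it holds for $2m$, and write $v=v_{2m}$. H\"older's inequality gives $z_m\le2vz_{2m}$. We also have $u_{2m}\le v$, and $u_{2m}\le\cos(\frac\pi{8m})(v+7)$ by Lemma \ref{cot}. Finally, $2v^2\le1+u_m\le2u_m$ by (\ref{up}). Thus
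\begin{align*}
z_m&\le\kappa_m(2v^2+14v)+2C_{2m}v^{2-2m/M}\\
&\le\kappa_mu_m+1+14u_m^{1/2}+2C_{2m}u_m^{1-m/M}.
\end{align*}
Since $u_m\ge1$, $m\le M/2$ and $2C_{2m}+15=C_m$, the claim follows.

By Vi\`ete's product formula,
$$\kappa_1=\frac{\sin(\pi/4)}{M\sin(\pi/4M)},\qquad\text{so that}\qquad\frac{\theta\kappa_1}{\sqrt2}=1-\eta.$$
Combining (\ref{top}) for $j=k$ with (\ref{claim}) for $m=1$, we obtain
$$u_1\le(1-\eta)u_1+18Mu_1^{1-1/M}.$$
As $u_1$ is finite, $u_1\le(18M/\eta)^M$. Lemma \ref{dup}(iii) now gives
$$\int_0^1T_{2^k}\Big(1+\frac{\theta^2\mu_t(A^{1/2})^2}{2\cdot4^k}\Big)^2dt\le u_1^2\le(18M/\eta)^{2M}.$$
Letting $k\to\infty$, we find that $\tau(\cosh^2(\theta A^{1/2}))\le(18M/\eta)^{2M}$. Since $e^x\le4\cosh^2(x/2)$,
$$\tau\big(\exp(cA^{1/2})\big)\le4\,(180\,\delta^{-3/2})^{4/\sqrt\delta}\le(64/\delta)^{6/\sqrt\delta}.\qedhere$$
\end{proof}

To compare with \cite{HMW}, let $x$ be a finite martingale with $\mathcal E_k\sum_{l\ge k}|dx_l|^2\le1$ for all $k$, and let $P\in\MM_j$ be a projection. Apply the theorem in $P\MM P$ to $a_l=P|dx_l|^2P$, $l\ge j$. It shows that the spectral projection of $(\sum_{l\ge j}P|dx_l|^2P)^{1/2}$ for $[\lambda,\infty)$ has trace at most $C(c)e^{-c\lambda}\tau(P)$, for every $c<\pi$. In \cite{HMW} this is proved with $c=1/e$.

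\begin{cor}\label{cor:norm}
Let $n\ge2$ and $\|B\|_{\sbmo}\le1$. Then (\ref{JNintro}) holds, and
$$\|S_B\|_{\bmon}\le L_n^2+C\log^{3/2}n.$$
\end{cor}
\begin{proof}
For (\ref{JNintro}), take the algebra of bounded matrix functions on $I$ and use (\ref{carl}). Now let $\delta=(\log n)^{-1/2}$ and $y(t)=\|S_{P_IB}(t)\|^{1/2}$. The mean of $e^{(\pi-\delta)y}$ over $I$ is at most $n(64/\delta)^{6/\sqrt\delta}$. Hence, for some $y_0\le L_n+C\sqrt{\log n}$,
$$|\{t\in I:y(t)>y_0+s\}|\le e^{-s}|I|\qquad(s>0).$$
So the mean of $y^4$ over $I$ is at most $(y_0+C)^4$. On $I$ we have $P_IS_B=S_{P_IB}-m_IS_{P_IB}$, and therefore $\|P_IS_B\|\le y^2+1$.
\end{proof}

\section{Examples and dimensional constants for the sweep}

Let $r_k=\sum_{|I|=2^{1-k}}|I|^{1/2}h_I$ be the Rademacher functions. Let $H$ be the $n\times n$ matrix with zero diagonal and entries $1/(\pi(i-j))$, so that $\|H\|\le1$ by Hilbert's inequality. Denote its lower triangular part by $H_-$, and put
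$$B^{(n)}=UHU,\qquad U=\operatorname{diag}(r_1,\dots,r_n).$$
Symbols built in this way from triangular truncation are due to Mei \cite{mei}; see also \cite{nptv}. We need their norms with some precision.

\begin{prop}\label{ex1}
The function $B=B^{(n)}$ has the following properties.

(i) $\|B\|_\infty\le1$, $\|B\|_{\bmon}\le2/\sqrt3$ and $\|B\|_{\bmol}\le2/\sqrt3$.

(ii) $\|\pi_B\|\ge L_n-1$, and $\|S_B(t)\|^{1/2}\ge L_n-1$ for all $t$.

(iii) $\frac1n\tr\exp(\pi S_B(t)^{1/2})\ge e^{-2}\log n$ for all $t$.
\end{prop}
\begin{proof}
(i) Let $R_k$ be the projection onto the coordinates $i<k$. The Schur multiplier $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ has norm at most $2/\sqrt3$. Indeed, its entries are the inner products $\langle x_i,y_j\rangle$ of plane vectors $x_1,y_2,x_2,y_1$ of squared length $2/\sqrt3$ and arguments $0,\pi/6,\pi/3,\pi/2$. Hence $\|H-R_kHR_k\|\le2/\sqrt3$. Since $E_{k-1}B=UR_kHR_kU$, the bound in $\bmon$ follows.

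The space $L^2(\T,\C^n)$ is the orthogonal sum of the spaces $\{wUx:x\in\C^n\}$, where $w$ runs through the Walsh functions. Let $k$ be the largest index of a Rademacher factor of $w$, with $k=0$ for $w=1$. We use
$$\Lambda_Bf=Bf-\sum_{l\ge1}(E_{l-1}B)(E_l-E_{l-1})f.$$
Take $f=wUe_j=wr_je_j$, and note that $(E_{l-1}B)e_j=0$ for $l\le j$. If $j\ge k$, then $f=E_jf$, and the sum vanishes. If $j<k$, only the term $l=k$ remains, and it equals $wUR_kHe_j$. Thus $\Lambda_B(wUx)=wU(H-R_kHR_k)x$, which gives the bound in $\bmol$.

(ii), (iii) The difference $(E_k-E_{k-1})B$ consists of the $k$-th row of $B$ left of the diagonal and the $k$-th column above it. These two pieces have orthogonal ranges, so $S_B\ge UH_-^*H_-U$. Also $\pi_B(Ux)=UH_-x$.

Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $H_-$. Test $H_-$ on the normalised indicators of $j$ disjoint blocks of $m=\lfloor n/j\rfloor$ consecutive coordinates. This gives
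$$\sum_{i\le j}\sigma_i\ge\frac j\pi\Big(\sum_{d=1}^m\frac1d-1\Big)\ge\frac j\pi\Big(\log\frac nj-1\Big)\ge\frac1\pi\sum_{i\le j}\Big(\log\frac ni-2\Big).$$
The case $j=1$ proves (ii). By weak majorisation, $\sum_ie^{\pi\sigma_i}\ge e^{-2}\sum_in/i$, which proves (iii).
\end{proof}

Thus both parts of Theorem \ref{thm:para} are optimal up to the additive constants, the first even for bounded symbols, and Theorem \ref{thm:JN} fails at $c=\pi$.

The next lemma is essentially \cite[Lemma 2.3 and Theorem 3.4(iii)]{BP1}, with the constants made explicit.

\begin{lemm}\label{bp}
For $B\in\opf$,
$$\big|\,\|S_B\|_{\bmol}-\|\pi_B\|^2\big|\le\|B\|_{\sbmo}^2$$
and
$$\|S_B\|_{\sbmo}\le\|\pi_B\|\min\big(\|B\|_{\sbmo},\tfrac12\|\pi_B\|\big).$$
\end{lemm}
\begin{proof}
We have $\pi_B^*\pi_Bf=\sum_JB_J^*B_J(m_Jf)\chi_J/|J|$. By (\ref{lambda}), the operator $\pi_B^*\pi_B-\Lambda_{S_B}$ acts on constants as $m_\T S_B$, and on $h_I\C^n$ as $|I|^{-1}\sum_{J\subsetneq I}B_J^*B_J$. This gives the first estimate. For $|I|=2^{-k}$ and $e\in\C^n$,
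$$(P_IS_B)e=(1-E_k)\pi_B^*\big((P_IB)e\big)=(1-E_k)\big(\pi_B^*\pi_B-\tfrac12\|\pi_B\|^2\big)(\chi_Ie).$$
The second estimate follows, since $\|\pi_B^*\pi_B-\frac12\|\pi_B\|^2\|\le\frac12\|\pi_B\|^2$.
\end{proof}

In \cite{BP1} the lower bound for the sweep in $\bmoso$ is obtained indirectly, from the paraproduct, and this loses a constant factor. We use instead a variant of the construction in \cite{nptv}.

\begin{prop}\label{ex2}
For large $n$ there is $B\in\opf$ with
$$\|B\|_{\bmoso}\le1+\frac3{\log n},\qquad \|S_B\|_{\sbmo}\ge L_n-C\log\log n.$$
\end{prop}
\begin{proof}
Let $N=n-1$ and $m=\lceil\log^2n\rceil$, and let $e_0,\dots,e_N$ be an orthonormal basis. Put $\lambda_d=1/(\pi d)$ for $m\le d\le N/m$, and $\lambda_d=0$ otherwise. Define
$$\phi_k=N^{-1/2}e_0+\sum_{1\le j<k}\lambda_{k-j}r_je_j,\qquad B=\sum_{k=1}^Nr_k\,e_k\phi_k^*.$$
Then $a_{k-1}=\phi_k\phi_k^*$. The matrix $E_s\sum_{k>s}\phi_k\phi_k^*$ is the direct sum of two blocks. On the coordinates $j>s$ it is diagonal, with entries at most $\sum\lambda_d^2\le1$. On the remaining coordinates it is unitarily equivalent to $W^*W$, where $W$ has rows
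$$(N^{-1/2},\lambda_{k-1},\dots,\lambda_{k-s}),\qquad s<k\le N.$$

Without its first column, $W$ has norm at most $1$ by Hilbert's inequality, and it is supported in the rows $k\le s+N/m$. The part of the first column in these rows has norm at most $m^{-1/2}$. The rest of that column has norm at most $1$ and is orthogonal to the other columns. Hence $\|B\|_{\sbmo}\le1+m^{-1/2}$. The $e_k$ are orthogonal, so $\|B^*\|_{\sbmo}^2\le\max_k\|\phi_k\|^2\le2/m$. This gives the first estimate.

For the second, note that
$$(S_B-m_\T S_B)e_0=N^{-1/2}\sum_jr_je_j\sum_{j<k\le N}\lambda_{k-j}.$$
For at least $N-N/m$ values of $j$, the inner sum equals $\sum_d\lambda_d\ge\frac1\pi\log(N/m^2)$. Therefore $\|S_B\|_{\sbmo}\ge(1-1/m)^{1/2}\frac1\pi\log(N/m^2)$.
\end{proof}

\begin{satz}\label{thm:sweep}
For $n\ge3$,
\begin{align*}
\text{(i)}\quad& L_n-C\log\log n\le\gamma_n(\sbmo,\sbmo)\le L_n+11,\\
& 2L_n-C\log\log n\le\gamma_n(\bmoso,\bmoso)\le2L_n+22;\\
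\text{(ii)}\quad& \gamma_n(\bmop,\bmop)=\tfrac12L_n+O(1);\\
\text{(iii)}\quad& \gamma_n(\bmol,\bmol)=\tfrac34L_n^2+O(\log n),\\
& \gamma_n(\bmol,\sbmo)=L_n^2+O(\log n);\\
\text{(iv)}\quad& \gamma_n(\bmon,\sbmo)=L_n^2+O(\log^{3/2}n),\\
& \tfrac34L_n^2-C\log n\le\gamma_n(\bmon,\bmon)\le L_n^2+C\log^{3/2}n.
\end{align*}
\end{satz}
\begin{proof}
(i) As $S_B$ is self-adjoint, $\|S_B\|_{\bmoso}=2\|S_B\|_{\sbmo}$. The upper bounds follow from Lemma \ref{bp} and Theorem \ref{thm:para}(i), and the lower bounds from Proposition \ref{ex2}.

(ii) Theorem \ref{thm:para}(i) and Lemma \ref{bp} give
$$\|\pi_{S_B}\|\le(L_n+11)\|S_B\|_{\sbmo}\le\tfrac12(L_n+11)\|\pi_B\|^2.$$
For the converse we realise a positive function as a sweep, as in \cite{BP2}. The function $F=\frac12(1+iB^{(n)})$ satisfies $0\le F\le1$. Put $B=r_{n+1}F^{1/2}$. Then $S_B=F$ and $\pi_Bf=r_{n+1}F^{1/2}E_nf$. So $\|\pi_B\|\le1$, while $\|\pi_{S_B}\|=\frac12\|\pi_{B^{(n)}}\|\ge\frac12(L_n-1)$.

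(iii) Combine the first estimate of Lemma \ref{bp} with Theorem \ref{thm:para} and Proposition \ref{ex1}.

(iv) The upper bounds are given by Corollary \ref{cor:norm}. For $B=B^{(n)}$ we have $\|m_\T S_B\|\le1$. Hence $\|S_B\|_{\bmon}\ge L_n^2-C\log n$ by Proposition \ref{ex1}(ii), and the lower bounds follow from Proposition \ref{ex1}(i).
\end{proof}

\end{document}
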